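\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\newcommand{\con}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\BI}{\textbf{I}}
\newcommand{\BII}{\textbf{II}}
\newcommand{\pf}[1]{\bigskip\noindent\underline{PROOF OF THEOREM \ref{#1}:}\ }

\begin{document}

\title{Hausdorff Gaps and Undetermined Point-Picking Games}
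\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a countable zero-dimensional space on which the
point-picking game is undetermined, answering a question of Berner and
Juh\'asz. The space is Fr\'echet and homogeneous, and it works for all
countably infinite lengths of the game at once.
\end{abstract}

\maketitle

\section{Introduction}

In the point-picking game on a topological space, player \BI\ names a
nonempty open set in each round and player \BII\ picks a point from it.
Player \BI\ wins if the points picked form a dense set. Berner and
Juh\'asz \cite{BJ}, who introduced the game in 1984, proved that \BI\
has a winning strategy in the game of length $\om$ exactly when the
space has a countable $\pi$-base. They asked whether ZFC alone provides
a regular space on which this game is undetermined. We show that it
does. Moreover, on our space the game of length $\alpha$ is undetermined
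whenever $\om\le\alpha<\om_1$ (Theorem \ref{MAIN}).

As far as we know, all earlier examples need an additional axiom. The
one in \cite{BJ} uses $\diamondsuit$, and those of Juh\'asz \cite{J} and
of Dow and Gruenhage \cite{DG} use forms of Martin's Axiom. Scheepers
\cite{S} related the game to selections from dense sets. His results
give examples $C_p(Y)$ for uncountable sets of reals $Y$ all of whose
finite powers are Rothberger, but no such sets exist under the Borel
Conjecture.

Our method comes from Laflamme's analysis of filter games \cite{L}. He
replaces a strategy by a tree whose successor sets are large, so that
defeating the strategy amounts to finding a suitable branch. For
instance, in the game where \BI\ plays members of a filter $\CF$ and
wants the points picked by \BII\ to form an $\CF$-positive set, \BI\ has
a winning strategy if and only if $\CF$ is countably generated, and
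\BII\ has one if and only if some tree with positive successor sets has
no positive branch \cite[Theorem 2.9]{L}. For a space, the problem is to
find the required branches for all neighbourhood filters together while
keeping the topology regular. We use the two sides of a Hausdorff gap.
One side defines the topology and supplies dense branches, and the other
supplies closed discrete branches.

The closest construction in ZFC is Dow's countable regular Fr\'echet
space of uncountable $\pi$-weight \cite{D}, built from a
$\mathfrak b$-scale. From it we borrow the idea of producing clopen sets
by removing cones from a tree. Gaps have long been used to build
Fr\'echet $\alpha_2$ spaces with a single non-isolated point (see Nyikos
\cite{N}), and the link between $\alpha_2$ and games goes back to Sharma
\cite{Sh}. Our argument against \BII\ is of this kind, and it may well
apply to Dow's space too. The second side of the gap is what allows us
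to defeat \BI\ in games of every countable length.

\medskip

We write $[S]^{<\om}$ for the family of finite subsets of $S$, and
$A\sub^*B$ when $A\sm B$ is finite. A natural number is the set of its
predecessors. Subsets of $\om$ are identified with their characteristic
functions when topological terms are applied to them. Ideals contain all
finite sets. A {\em $\pi$-base} of a space is a family of nonempty open
sets such that every nonempty open set includes one of them. A space is
{\em Fr\'echet} if each point in the closure of a set is the limit of a
sequence from that set. A set is {\em closed discrete} if all its
subsets are closed. The family of dense subsets of the space under
discussion is denoted by $\CD$.

The only outside result that the proofs require is the following.

\begin{prop}\label{HAUS}
(Hausdorff \cite{H}) There are $\sub^*$-increasing sequences
$\langle A_\xi:\xi<\om_1\rangle$ and $\langle B_\xi:\xi<\om_1\rangle$ of
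subsets of $\om$ such that
\begin{enumerate}
\item $A_\xi\cap B_\eta$ is finite for all $\xi,\eta<\om_1$;
\item there is no $Z\sub\om$ such that $A_\xi\sub^*Z$ and $B_\xi\cap Z$
is finite for all $\xi<\om_1$.
\end{enumerate}
\end{prop}

We collect the combinatorial notions in one list. The term
``universal'' is taken from \cite{L}.

\begin{defn}
Let $S$ be a countable set.
\begin{enumerate}
\item An ideal $\CJ$ on $S$ is a {\em P-ideal} if for any
$B_0,B_1,\ldots\in\CJ$ there is $B\in\CJ$ with $B_n\sub^*B$ for all $n$.

\item A {\em gap} is a pair $(\CA,\CB)$ of P-ideals on $\om$ such that
$A\cap B$ is finite for all $A\in\CA$ and $B\in\CB$, but no set almost
includes every member of $\CA$ and has finite intersection with every
member of $\CB$.

\item Let $\CZ$ be a family of subsets of $S$. A family
$\CU\sub[S]^{<\om}$ is {\em $\CZ$-universal} if every $Z\in\CZ$ includes
a member of $\CU$.

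\item A set $B\sub S$ {\em catches} $\CU\sub[S]^{<\om}$ if $B\sm F$
includes a member of $\CU$ for every finite $F$.

\item A {\em tree of finite sets of height $\alpha$} is given by a map
$T$ which assigns a {\em successor family} $T(p)\sub[S]^{<\om}$ to each
sequence $p$ of finite subsets of $S$ of length less than $\alpha$. A
{\em partial branch} is a sequence $p=\langle u_\xi:\xi<\gamma\rangle$,
where $\gamma\le\alpha$, with $u_\xi\in T(p\rest\xi)$ for all
$\xi<\gamma$. It is a {\em branch} if $\gamma=\alpha$, and its
{\em union} is $\bigcup_{\xi<\gamma}u_\xi$.
\end{enumerate}
\end{defn}

The ideals generated by the two sequences of Proposition \ref{HAUS} are
P-ideals, because countable subsets of $\om_1$ are bounded. So gaps
exist in ZFC. If $(\CA,\CB)$ is a gap then $\CA$ has an infinite member,
since otherwise the empty set would violate the definition.

The next lemma handles the transfinite part of our games. It is a
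relative of the branch lemma for P-filters in \cite[Lemma 1.3]{L}, and
the induction resembles properness arguments for forcing with P-ideals,
as in \cite{AT}.

\begin{lem}\label{BRANCH}
Let $\CJ$ be a P-ideal on a countable set $S$, and let $T$ be a tree of
finite sets of height $\alpha<\om_1$. Suppose that each successor family
of $T$ is caught by some member of $\CJ$. Then there is $B\in\CJ$ such
that, for every finite $F\sub S$, some branch of $T$ has its union
included in $B\sm F$.
\end{lem}

\noindent{\bf Proof:}
We use induction on $\alpha$. The case $\alpha=0$ is trivial, and the
case $\alpha=1$ is the hypothesis. For $\alpha>1$, choose
$0=\gamma_0\le\gamma_1\le\cdots$ with supremum $\alpha$ so that each
interval $[\gamma_n,\gamma_{n+1})$ has order type $\alpha_n<\alpha$. If
$\alpha$ is a limit, an increasing cofinal sequence will do. If
$\alpha=\beta+1$, take $\gamma_1=\beta$ and $\gamma_n=\alpha$ for
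$n\ge2$.

To each sequence $e=\langle F_0,\ldots,F_{n-1}\rangle$ of finite subsets
of $S$ we attach a partial branch $p_e$ of length $\gamma_n$ and a set
$B_e\in\CJ$. Start with $p_\emptyset=\emptyset$. Given $p_e$, apply the
induction hypothesis to the tree $q\mapsto T(p_e\con q)$ of height
$\alpha_n$, and call the resulting set $B_e$. For each finite $F$, choose
a branch $q$ of this tree whose union is included in $B_e\sm F$, and put
$p_{e\con F}=p_e\con q$.

There are only countably many sequences $e$, so some $B\in\CJ$ almost
includes every $B_e$. Given a finite set $F$, define recursively
\[
 e_n=\langle F_0,\ldots,F_{n-1}\rangle,\qquad F_n=F\cup(B_{e_n}\sm B).
\]
Each $F_n$ is finite. The partial branches $p_{e_n}$ extend one another
and together form a branch of $T$. Its terms with index in
$[\gamma_n,\gamma_{n+1})$ are subsets of $B_{e_n}\sm F_n$, which is
included in $B\sm F$. \qed

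\section{Point-Picking Games}

Let $X$ be a space, $\alpha$ an ordinal and $\CP$ a family of subsets of
$X$. In round $\xi<\alpha$ of the game $\GG_\alpha(X,\CP)$, player \BI\
chooses a nonempty open set $O_\xi$ and then \BII\ chooses
$x_\xi\in O_\xi$. The {\em outcome} is $\{x_\xi:\xi<\alpha\}$, and \BI\
wins if it belongs to $\CP$. The point-picking game of length $\alpha$
is $\GG_\alpha(X,\CD)$.

All our spaces have the underlying set $[\om]^{<\om}$, which is a group
under symmetric difference $\triangle$. For $A\sub\om$, let $\tau_A$ be
the group topology with basic open sets
\[
 N_A(t,m)=\{t\mathbin{\triangle}u: u\in[A\sm m]^{<\om}\}
 \qquad (t\in[\om]^{<\om},\ m\in\om).
\]
This base is countable, and the sets $N_A(t,m)$ decrease with $m$ and
form a neighbourhood base at $t$. For an ideal $\CA$ on $\om$, let
$X_\CA$ be the set $[\om]^{<\om}$ with the topology
\[
 \tau=\bigcap_{A\in\CA}\tau_A .
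\]
In other words, $O$ is open if for all $t\in O$ and $A\in\CA$ there is
$m$ such that $t\cup u\in O$ for every finite $u\sub A\sm m$.

\begin{theorem}\label{SPACE}
Let $\CA$ be a P-ideal on $\om$ with an infinite member. Then
\begin{enumerate}
\item $X_\CA$ is Hausdorff, zero-dimensional and has no isolated points.
\item $X_\CA$ is Fr\'echet, and all translations are homeomorphisms.
\end{enumerate}
\end{theorem}

For the game of length $\om$, the winning strategies on these spaces can
be described exactly.

\begin{theorem}\label{SHORT}
Let $\CA$ be a P-ideal on $\om$ with an infinite member. In the game
$\GG_\om(X_\CA,\CD)$,
\begin{enumerate}
\item \BI\ has a winning strategy if and only if the neighbourhood filter
of the point $\emptyset$ is countably generated.
\item \BII\ has no winning strategy.
\end{enumerate}
\end{theorem}

When $\CA$ is one side of a gap, \BI\ fails badly, even with
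transfinitely many moves.

\begin{theorem}\label{LONG}
Let $(\CA,\CB)$ be a gap and let $\om\le\alpha<\om_1$. In the game
$\GG_\alpha(X_\CA,\CD)$,
\begin{enumerate}
\item every strategy for \BI\ admits a play with a closed discrete outcome.
\item every strategy for \BII\ admits a play with a dense outcome.
\end{enumerate}
Hence $\GG_\alpha(X_\CA,\CP)$ is undetermined whenever $\CP$ contains
every dense set and no closed discrete set.
\end{theorem}

Besides $\CD$, this covers the family of somewhere dense sets, because a
closed discrete set in a space without isolated points is nowhere dense.

We next consider the games $\GS_\alpha(X,1)$ and
$\GS_\alpha(X,\mathrm{fin})$. In each of $\alpha$ rounds, \BI\ plays a
dense set, and \BII\ selects from it one point in the first game and
finitely many points in the second. This time \BII\ wins if the selected
points form a dense set. For finite selections and length $\om$,
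undetermined examples were already available in ZFC among function
spaces (see \cite{S} and \cite{BD}).

\begin{theorem}\label{SELECT}
Let $(\CA,\CB)$ be a gap and let $\om\le\alpha<\om_1$. In both
$\GS_\alpha(X_\CA,1)$ and $\GS_\alpha(X_\CA,\mathrm{fin})$,
\begin{enumerate}
\item \BI\ has no winning strategy.
\item \BII\ has no winning strategy.
\end{enumerate}
\end{theorem}

Together these results answer the question of Berner and Juh\'asz.

\begin{theorem}\label{MAIN}
(ZFC) There is a countable, homogeneous, zero-dimensional Hausdorff
Fr\'echet space $X$ such that the games $\GG_\alpha(X,\CD)$,
$\GS_\alpha(X,1)$ and $\GS_\alpha(X,\mathrm{fin})$ are undetermined for
all $\alpha$ with $\om\le\alpha<\om_1$.
\end{theorem}

\section{Proofs}

Throughout this section, $\CA$ is a P-ideal on $\om$ with an infinite
member and $X=X_\CA$. We write $\cl$ for closure in $X$ and $\cl_A$ for
closure in $\tau_A$. If $A\sub^*A'$, then $N_A(t,m)\sub N_{A'}(t,m)$ for
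all large $m$. Therefore
\begin{equation}\label{MONO}
 A\sub^*A'\quad\text{implies}\quad \tau_{A'}\sub\tau_A
 \ \text{ and }\ \cl_AY\sub\cl_{A'}Y\ \text{ for all }Y\sub X.
\end{equation}
In particular $\tau_\om\sub\tau$. Here $\tau_\om$ is the topology that
$[\om]^{<\om}$ inherits from the Cantor space.

Five lemmas precede the proofs of the theorems. The first shows that
countably many closures can be computed in a single second countable
topology.

\begin{lem}\label{CLOSURE}
For any sets $Y_0,Y_1,\ldots\sub X$ there is $A\in\CA$ such that
$\cl Y_n=\cl_AY_n$ for all $n$.
\end{lem}

\noindent{\bf Proof:}
Fix $Y\sub X$ and put $Y^*=\bigcup_{A\in\CA}\cl_AY$. Each $\tau_A$ with
$A\in\CA$ is finer than $\tau$, so $Y\sub Y^*\sub\cl Y$. For each of the
countably many $t\in Y^*$, choose $A_t\in\CA$ with $t\in\cl_{A_t}Y$, and
let $A_Y\in\CA$ almost include all the sets $A_t$. By (\ref{MONO}), we
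have $Y^*=\cl_AY$ whenever $A_Y\sub^*A\in\CA$.

Now let $A\in\CA$ be arbitrary. The set $Y^*=\cl_{A\cup A_Y}Y$ is closed
in $\tau_{A\cup A_Y}$, and hence in the finer topology $\tau_A$. Thus
$Y^*$ is closed in $\tau$, and $Y^*=\cl Y$. Any $A\in\CA$ which almost
includes every $A_{Y_n}$ is as required. \qed

\begin{lem}\label{DENSE}
Let a dense set $D_p\sub X$ be given for each finite sequence $p$ of
points of $X$. Then there are points
$x_n\in D_{\langle x_0,\ldots,x_{n-1}\rangle}$ such that
$\{x_n:n\in\om\}$ is dense.
\end{lem}

\noindent{\bf Proof:}
There are only countably many $p$. By Lemma \ref{CLOSURE}, there is
$A\in\CA$ such that every $D_p$ is dense in $\tau_A$. List the basic open
sets of $\tau_A$ as $V_0,V_1,\ldots$ and choose recursively
$x_n\in V_n\cap D_{\langle x_0,\ldots,x_{n-1}\rangle}$. The resulting set
is dense in $\tau_A$, and hence in the coarser topology $\tau$. \qed

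\medskip

For $C\sub\om$, let
\[
 \widehat C=\{s\in X: s\ne\emptyset\text{ and }\max s\in C\}.
\]
Only finitely many sets $s$ have a given maximum, so $C\sub^*C'$ implies
$\widehat C\sub^*\widehat{C'}$.

\begin{lem}\label{HAT}
If $C\cap A$ is infinite for some $A\in\CA$, then $\widehat C$ is dense.
Otherwise $\widehat C$ is closed discrete.
\end{lem}

\noindent{\bf Proof:}
Suppose that $C\cap A$ is infinite, with $A\in\CA$. A nonempty open set
includes some $N_A(t,m)$ with $t\sub m$. It therefore contains
$t\cup\{k\}\in\widehat C$ for any $k\in(C\cap A)\sm m$.

In the other case, given $A\in\CA$ and $t\in X$, choose $m$ with
$t\cup(C\cap A)\sub m$. Every member of $N_A(t,m)$ other than $t$ has its
maximum in $A\sm m$, and so lies outside $\widehat C$. Thus every subset
of $\widehat C$ is closed in $\tau_A$. This holds for all $A\in\CA$, so
every subset of $\widehat C$ is closed in $X$. \qed

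\medskip

The remaining two lemmas use the other side of the gap. The first is a
standard kind of argument about gaps, which we give in full.

\begin{lem}\label{CLOSED}
Let $(\CA,\CB)$ be a gap, and let $K$ be a closed family of subsets of
$\om$ such that $K\cap\CB$ is cofinal in $(\CB,\sub^*)$. Then some
$C\in K$ has infinite intersection with some $A\in\CA$.
\end{lem}

\noindent{\bf Proof:}
For a finite binary sequence $s$, let $\CH_s$ consist of those
$B\in K\cap\CB$ whose characteristic function extends $s$. Call $s$
{\em large} if $\CH_s$ is cofinal in $(\CB,\sub^*)$. The empty sequence
is large. For each $s$ which is not large, choose $B_s\in\CB$ which is
almost included in no member of $\CH_s$. Let $B^*\in\CB$ almost include
all these sets $B_s$. Then
\begin{equation}\label{LARGE}
 \text{if $B\in K\cap\CB$ and $B^*\sub^*B$, every initial segment of $B$
 is large.}
\end{equation}

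For large $s$, put
\[
 Z_s=\bigcup\{B\in\CH_s: B^*\sub^*B\}.
\]
Since $\CH_s$ is cofinal, $Z_s$ almost includes every member of $\CB$. So
$\om\sm Z_s$ has finite intersection with every member of $\CB$, and it
cannot almost include every member of $\CA$. Hence $Z_s\cap A_s$ is
infinite for some $A_s\in\CA$. Let $A\in\CA$ almost include all the sets
$A_s$.

We build large sequences $s_0\sub s_1\sub\cdots$, starting with
$s_0=\emptyset$. Given $s_n$, pick $k_n\in A\cap Z_{s_n}$ with
$k_n\ge|s_n|$. Pick $C_n\in\CH_{s_n}$ with $B^*\sub^*C_n$ and
$k_n\in C_n$. Let $s_{n+1}$ be the characteristic function of $C_n$
restricted to $k_n+1$. It extends $s_n$, and it is large by
(\ref{LARGE}).

The sets $C_n$ converge to the set $C$ with characteristic function
$\bigcup_ns_n$. As $K$ is closed, $C\in K$. Finally, $C\cap A$ contains
the strictly increasing sequence $k_0,k_1,\ldots$. \qed

\begin{lem}\label{DISCRETE}
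Let $(\CA,\CB)$ be a gap. Let $T$ be a tree of finite subsets of $X$, of
countable height, all of whose successor families are $\CD$-universal.
Then $T$ has a branch whose union is closed discrete.
\end{lem}

\noindent{\bf Proof:}
The family
\[
 \CJ=\{Y\sub X: Y\sub^*\widehat B\text{ for some }B\in\CB\}
\]
is a P-ideal on $X$. Finite subsets of $X$ are closed, since
$\tau_\om\sub\tau$. So by Lemma \ref{HAT}, all members of $\CJ$ are closed
discrete. By Lemma \ref{BRANCH}, it is enough to show that each
$\CD$-universal family $\CU$ is caught by some $\widehat B$ with
$B\in\CB$.

Suppose that this fails for $\CU$, and put
\[
 K=\{C\sub\om:\widehat C\text{ includes no member of }\CU\}.
\]
For a finite $u\sub X$, the statement $u\sub\widehat C$ depends on only
finitely many digits of $C$. Hence $K$ is closed. For each $B\in\CB$
there is a finite $F\sub X$ such that $\widehat B\sm F$ includes no
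member of $\CU$. If $m$ is so large that all members of $F$ are subsets
of $m$, then $\widehat{B\sm m}\sub\widehat B\sm F$, and so $B\sm m\in K$.
Thus $K\cap\CB$ is cofinal in $(\CB,\sub^*)$.

By Lemma \ref{CLOSED}, some $C\in K$ has infinite intersection with a
member of $\CA$. Then $\widehat C$ is dense by Lemma \ref{HAT}, and so it
includes a member of $\CU$. This contradicts $C\in K$. \qed

\pf{SPACE}
The space is Hausdorff because $\tau_\om\sub\tau$. If $A\in\CA$ is
infinite, then every nonempty $\tau_A$-open set is infinite, so $X$ has no
isolated points. A translation is a homeomorphism of each $\tau_A$, and
therefore of their intersection. If $t\in\cl Y$, then $t\in\cl_AY$ for
some $A\in\CA$ by Lemma \ref{CLOSURE}. Some sequence from $Y$ then
converges to $t$ in the first countable topology $\tau_A$, and hence in
$\tau$. So $X$ is Fr\'echet.

It remains to find a base of clopen sets. Write $r\sqsubseteq s$ if $r$ is
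an initial segment of $s$. Each cone $[r]=\{s:r\sqsubseteq s\}$ is clopen
in $\tau_\om$, and hence in $X$. Given an open set $O$ and $t\in O$, put
\[
 U=[t]\sm\bigcup\{[r]: t\sqsubseteq r,\ r\notin O\}.
\]
Thus $s\in U$ if and only if $t\sqsubseteq s$ and every $r$ with
$t\sqsubseteq r\sqsubseteq s$ lies in $O$. The set $U$ is closed, and
$t\in U\sub O$.

To see that $U$ is open, let $s\in U$ and $A\in\CA$. Choose $m$ with
$s\sub m$ and $N_A(s,m)\sub O$. Let $u\in[A\sm m]^{<\om}$ and suppose that
$t\sqsubseteq r\sqsubseteq s\cup u$. Then either $r\sqsubseteq s$ or
$r\in N_A(s,m)$, and in both cases $r\in O$. Hence $N_A(s,m)\sub U$. \qed

\pf{SHORT}
We begin with \BII, using the passage from strategies to trees in
\cite[Theorems 2.9 and 3.2]{L}, which Laflamme credits to Aczel and Blass.
Let $\sigma$ be a strategy for \BII. For a finite sequence $w$ of nonempty
open sets, put
\[
 D(w)=\{\sigma(w\con O): O\text{ is nonempty and open}\}.
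\]
This set is dense, because $\sigma(w\con O)\in O$. For each $x\in D(w)$,
fix an open set $O(w,x)$ with $\sigma(w\con O(w,x))=x$.

Define $w_\emptyset=\emptyset$, and $w_{p\con x}=w_p\con O(w_p,x)$
whenever $w_p$ is defined and $x\in D(w_p)$. Let $D_p=D(w_p)$ if $w_p$ is
defined, and $D_p=X$ otherwise. Take a dense set $\{x_n:n\in\om\}$ as in
Lemma \ref{DENSE}. By induction, $w_{\langle x_0,\ldots,x_{n-1}\rangle}$
is defined for all $n$. Together these sequences list the moves of \BI\ in
a play where $\sigma$ answers $x_0,x_1,\ldots$. So $\sigma$ is not
winning.

We turn to \BI. If the neighbourhood filter of $\emptyset$ is countably
generated, then translating its generators shows that $X$ has a countable
base. Player \BI\ wins by listing the nonempty members of that base.

Conversely, suppose that \BI\ has a winning strategy. There are only
countably many finite sequences of moves for \BII, so the strategy uses
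only countably many open sets $O_0,O_1,\ldots$. These form a $\pi$-base.
Indeed, if a nonempty open set included none of them, \BII\ could win by
always playing outside it. Choose $t_n\in O_n$ and $m_n$ with
$t_n\sub m_n$. The sets
\[
 U_n=\{u: u\cap m_n=\emptyset\text{ and }t_n\cup u\in O_n\}
\]
are open neighbourhoods of $\emptyset$, and we claim that they generate
its neighbourhood filter.

Let $V$ be an open neighbourhood of $\emptyset$, and let $W$ consist of
those $s$ all of whose subsets belong to $V$. For each $A\in\CA$, some
$[A\sm m]^{<\om}$ is included in $V$, and hence in $W$. By Lemma
\ref{CLOSURE}, $\emptyset\notin\cl(X\sm W)$. So $W$ has nonempty interior,
and $O_n\sub W$ for some $n$. If $u\in U_n$, then $u$ is a subset of
$t_n\cup u\in W$, and so $u\in V$. Thus $U_n\sub V$. \qed

\pf{LONG}
Regard a strategy $\sigma$ for \BI\ as a function of the previous moves of
\BII, and identify points with singletons. If $p$ is a legal sequence of
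fewer than $\alpha$ moves against $\sigma$, let $T(p)$ be the family of
singletons from the open set $\sigma(p)$. For other $p$, let $T(p)$ be the
family of all singletons. Every dense set meets every nonempty open set,
so each $T(p)$ is $\CD$-universal. The branches of $T$ are exactly the
sequences of moves of \BII\ in plays which follow $\sigma$. Lemma
\ref{DISCRETE} therefore gives (1).

Given a strategy for \BII, Theorem \ref{SHORT} lets \BI\ obtain a dense set
in the first $\om$ rounds. The outcome stays dense however the play
continues, which gives (2). The last assertion follows from (1) and (2).
\qed

\pf{SELECT}
Let $\sigma$ be a strategy for \BI\ in either game. For a legal finite
sequence $p$ of one-point replies, let $D_p$ be the dense set which
$\sigma$ plays next. Put $D_p=X$ for other $p$. Lemma \ref{DENSE} provides
replies for the first $\om$ rounds which already form a dense set. So
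$\sigma$ is not winning.

A winning strategy for \BII\ in $\GS_\alpha(X,1)$ would also win
$\GS_\alpha(X,\mathrm{fin})$. So let $\sigma$ be a strategy for \BII\ in
the latter game. For a sequence $w$ of dense sets of length less than
$\alpha$, the family
\[
 \CU(w)=\{\sigma(w\con D): D\in\CD\}
\]
is $\CD$-universal. For each $u\in\CU(w)$, fix $D(w,u)\in\CD$ with
$\sigma(w\con D(w,u))=u$.

Given a sequence $p=\langle u_\xi:\xi<\gamma\rangle$ of finite subsets of
$X$, with $\gamma\le\alpha$, define a sequence $w_p$ recursively by
\[
 w_p(\xi)=D(w_p\rest\xi,\,u_\xi),
\]
for as long as $u_\xi\in\CU(w_p\rest\xi)$. For $\gamma<\alpha$, put
$T(p)=\CU(w_p)$ if the recursion goes through for all $\xi<\gamma$, and
$T(p)=[X]^{<\om}$ otherwise. All successor families of $T$ are
$\CD$-universal.

By Lemma \ref{DISCRETE}, $T$ has a branch $p$ whose union is closed
discrete. Induction on $\xi$ shows that $w_p(\xi)$ is defined for all
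$\xi<\alpha$, and that $p$ lists the answers of $\sigma$ when \BI\ plays
$w_p$. A closed discrete subset of $X$ is not dense, since $X$ has no
isolated points. So $\sigma$ loses this play. \qed

\pf{MAIN}
Take the gap $(\CA,\CB)$ given by Proposition \ref{HAUS}, and apply
Theorems \ref{SPACE}, \ref{LONG} and \ref{SELECT} to $X_\CA$. \qed

\section{Conclusion}

The range of lengths in Theorem \ref{MAIN} is the largest possible for the
point-picking game on a countable space. In $\GG_{\om_1}(X,\CD)$, player
\BI\ can keep playing the complement of the closure of the points picked
so far. Each reply is then a new point, so the picked points become dense
at some countable stage.

Our space is a group with continuous translations, but we have not
obtained a topological group. Hru\v s\'ak and Ramos-Garc\'ia \cite{HR}
proved it consistent that every separable Fr\'echet topological group is
metrizable. In their model, \BI\ has a winning strategy in
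$\GG_\om(G,\CD)$ for every separable Fr\'echet group $G$, while \BII\
trivially wins on every non-separable space. So ZFC cannot provide an
example which is both Fr\'echet and a topological group. We do not know
what happens if the Fr\'echet property is dropped.

\medskip

\noindent Problem: Is there, in ZFC, a Hausdorff topological group $G$ for
which $\GG_\om(G,\CD)$ is undetermined?

\begin{thebibliography}{99}

\bibitem{AT} U. Abraham and S. Todor\v cevi\'c, {\em Partition properties
of $\om_1$ compatible with CH}, Fund. Math. {\bf 152} (1997), 165--181.

\bibitem{BD} D. Barman and A. Dow, {\em Selective separability and
$SS^+$}, Topology Proc. {\bf 37} (2011), 181--204.

\bibitem{BJ} A. J. Berner and I. Juh\'asz, {\em Point-picking games and
HFD's}, Models and Sets (Aachen, 1983), Lecture Notes in Math. {\bf 1103},
Springer, 1984, 53--66.

\bibitem{D} A. Dow, {\em $\pi$-weight and the Fr\'echet--Urysohn
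property}, Topology Appl. {\bf 174} (2014), 56--61.

\bibitem{DG} A. Dow and G. Gruenhage, {\em A point-picking game and
semi-selective filters}, Topology Proc. {\bf 14} (1989), 221--238.

\bibitem{H} F. Hausdorff, {\em Summen von $\aleph_1$ Mengen}, Fund. Math.
{\bf 26} (1936), 241--255.

\bibitem{HR} M. Hru\v s\'ak and U. A. Ramos-Garc\'ia, {\em Malykhin's
problem}, Adv. Math. {\bf 262} (2014), 193--212.

\bibitem{J} I. Juh\'asz, {\em On point-picking games}, Topology Proc.
{\bf 10} (1985), 103--110.

\bibitem{L} C. Laflamme, {\em Filter games and combinatorial properties of
winning strategies}, arXiv:math/9501209.

\bibitem{N} P. J. Nyikos, {\em Subsets of ${}^\om\om$ and the
Fr\'echet--Urysohn and $\alpha_i$-properties}, Topology Appl. {\bf 48}
(1992), 91--116.

\bibitem{S} M. Scheepers, {\em Combinatorics of open covers VI: selectors
for sequences of dense sets}, Quaestiones Math. {\bf 22} (1999), 109--130.

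\bibitem{Sh} P. L. Sharma, {\em Some characterizations of $W$-spaces and
$w$-spaces}, General Topology Appl. {\bf 9} (1978), 289--293.

\end{thebibliography}

\end{document}
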